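# Well-posedness of Non-integrable Modified KdV Equations of Fifth and Higher Order below the Threshold of Uniform Continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every defocusing equation of fifth-order modified KdV type on the line, with arbitrary real coefficients, is locally well-posed in $H^s$ for $s>5/8$, and globally well-posed in the Hamiltonian case. The best previous range was $s\ge 3/4$, below which the solution map is not uniformly continuous. The local result holds, with the same gain of $1/8$ of a derivative, for every odd order $p\ge5$. The main tool is a norm, built from the resolvent of the Lax operator, that is almost conserved by the linearized integrable flow and is stable under non-integrable forcing.

## 1. Introduction

The second member of the defocusing modified KdV hierarchy is
$$\partial_tu+\partial_x^5u=10u^2u_{xxx}+40uu_xu_{xx}+10u_x^3-\gamma u^4u_x,\qquad \gamma=30,\tag{1.1}$$
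where $u(x,t)$ is real. Its complete integrability depends on the exact values of the coefficients. For $\gamma\neq30$ it is still Hamiltonian, but even $\int u_x^2+u^4$ is no longer conserved. One is therefore led to the general equation
$$\partial_tu+\partial_x^5u=c_1u^2u_{xxx}+c_2uu_xu_{xx}+c_3u_x^3+c_4u^4u_x .\tag{1.2}$$
All these equations are invariant under $u\mapsto\lambda u(\lambda x,\lambda^5t)$, so the critical Sobolev index is $-1/2$.

Kwon [15] proved that (1.2) is locally well-posed in $H^s(\mathbb R)$ for $s\ge3/4$. He also showed that the resonant cubic interaction destroys uniform continuity of the solution map for $-7/24<s<3/4$, so that no contraction argument can go lower. Grünrock [7] obtained the range $s\ge(p-2)/4$ for the equations of order $p$. Liu, Chen and Guo [16] proved global well-posedness of the integrable equation (1.1) for $s>19/22$ and used it to extend long-time asymptotics to rough data. They pointed to the gap between $3/4$ and $-1/2$ as lying beyond the known methods.

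Two approaches are available below thresholds of this kind on the line. Short-time Bourgain spaces and modified energies [3, 4, 9, 14, 17] do not need integrability, but in this range they give a priori bounds and weak solutions, without uniqueness or continuity. The commuting flows of Killip and Vişan [12] give well-posedness for KdV, for cubic NLS and modified KdV [8], for fifth-order KdV [2] and for the KdV hierarchy [13], but they rest on exact integrability. On the circle the resonant term is an explicit phase rotation and can be removed [19]. On the line it is the whole cubic NLS dynamics. To our knowledge, no non-integrable equation (1.2) with a nonzero resonant term was known to be well-posed for any $s<3/4$.

The difficulty is as follows. A wave of frequency $N$ and mass $m=N^{-2s}$ is nearly linear on time intervals of length $N^{-3}m^{-2}$. A unit interval contains $J=N^{3-4s}$ of these, and iteration bounds the growth of perturbations only by $e^{CJ}$. We show that for the defocusing integrable flow the growth is at most $J\log J$, and that this survives a forcing of total relative size $(J\log J)^{-1}$. On a well chosen frequency band, every defocusing equation (1.2) differs from the integrable one by about $N^{-1}$ per interval. The argument closes when $J^2\ll N$, that is, when $s>5/8$.

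The new points are: (i) a norm for perturbations given by the variation of the Lax resolvent; (ii) a Plancherel formula for this norm, in which the squared eigenfunctions of Kaup [10] are replaced by products of Jost solutions at conjugate points off the real axis; (iii) a reduction of the non-integrable equation to the integrable one on frequency bands whose edges carry little mass. Related Hilbert–Schmidt norms are used in physics to detect quantum chaos [18].

### 1.1. Formulation of the problem and the Lax pair

Let $p\ge5$ be odd and $D=-i\partial_x$. We consider
$$\partial_tu+iD^pu=F(u)=F_3(u)+F_5(u)+\dots+F_p(u),\tag{1.3}$$
where $F_n$ is any real differential polynomial whose monomials have $n$ factors and $p+1-n$ derivatives. For $p=5$ this is (1.2). We also write $F_n$ for the symmetric multilinear operator, and denote the symbol of $F_3$ by $-ic(\xi_1,\xi_2,\xi_3)$. The polynomial $c$ is real, symmetric and homogeneous of degree $p-2$. We call (1.3) *defocusing* if
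$$c(1,1,-1)>0.$$
For (1.2) this means $c_1+c_2>3c_3$.

The integrable equation of order $p$ comes from the Lax pair [1]
$$\psi_x=A(z)\psi,\quad \psi_t=B(z)\psi,\qquad A(z)=iz\sigma_3+U,\quad U=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}.$$
For real $u$ one has $B(z)=\sum_{j=0}^pz^{p-j}(\mathsf a_j\sigma_1+\mathsf b_j\sigma_2+i\mathsf c_j\sigma_3)$, where $\mathsf a_0=\mathsf b_0=0$, $\mathsf c_0=-2^{p-1}$ and
$$\mathsf a_{j+1}=u\mathsf c_j-\tfrac12\mathsf b_j',\qquad \mathsf b_{j+1}=\tfrac12\mathsf a_j',\qquad \mathsf c_j'=2u\mathsf b_j .$$
It is classical that $\mathsf a_j,\mathsf b_j,\mathsf c_j$ are real differential polynomials of weight $j$, when $u$ and $\partial_x$ have weight one. The $\mathsf a_j,\mathsf b_j$ are odd in $u$ and the $\mathsf c_j$ are even. Moreover, $\mathsf a_j=0$ for even $j$, and $\mathsf b_j=\mathsf c_j=0$ for odd $j$. The compatibility condition $U_t=B_x+[B,A]$ reads
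$$\partial_tu=\partial_x\mathsf a_p=:\mathcal X(u)=-iD^pu+G(u).\tag{1.4}$$
This has the form (1.3), and it is (1.1) when $p=5$.

We need its cubic symbol $c^G$. Put $\xi=\xi_1+\xi_2+\xi_3$ and $\zeta_j=\xi-\xi_j$. For smooth odd $f$, the formula for a third central difference gives
$$\Omega_f:=f(\xi)-\sum_{j=1}^3f(\xi_j)=\frac{\zeta_1\zeta_2\zeta_3}{2}\int_{[-1/2,1/2]^3}f'''(\theta\cdot\zeta)\,d\theta.\tag{1.5}$$
Since (1.4) commutes with $u_t=u_{xxx}-6u^2u_x$, we have $c^G=2\xi\,\Omega_{\xi^p}/\Omega_{\xi^3}$, and so $c^G(1,1,-1)=p(p-1)/3$. In the defocusing case we multiply $u$ by a constant and assume from now on that
$$c(1,1,-1)=c^G(1,1,-1).\tag{1.6}$$

### 1.2. Main results

The first result concerns the linearization of (1.4) along an arbitrary approximate solution.

**Theorem 1.1.** *Let $m>0$, $\Lambda\ge2$ and $N\ge m\Lambda\log\Lambda$. Let $v,y\in C^1([0,T];L^2)$ be real, with frequencies in $[-N,N]$ and $\|v(t)\|_{L^2}^2\le m$. Suppose that*
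$$\partial_tv=\mathcal X(v)+f,\qquad \partial_ty=\mathcal X'(v)y+g.$$
*Then, with $C$ depending only on $p$,*
$$\|y(T)\|_{L^2}\le C\Lambda\exp\Big(CTN^{p-2}m^2\frac{\log\Lambda}{\Lambda}+\frac{C\Lambda}{\sqrt m}\|f\|_{L^1_tL^2_x}\Big)\big(\|y(0)\|_{L^2}+\|g\|_{L^1_tL^2_x}\big).$$

As in [8, 12], well-posedness in $H^s$ means that the solution map for $H^\infty$ data extends, necessarily uniquely, to a continuous map from $H^s$ to $C([-T,T];H^s)$.

**Theorem 1.2.** *Let (1.3) be defocusing and $s\ge r>\frac{p-2}{4}-\frac18$. Then (1.3) is locally well-posed in $H^s(\mathbb R)$, with a lifespan $T$ depending only on $\|u_0\|_{H^r}$. For data in a bounded subset of $H^r$,*
$$\sup_{|t|\le T}\|u(t)-v(t)\|_{L^2}\le C\|u_0-v_0\|_{H^{1/2}}.\tag{1.7}$$
*In particular, (1.2) is locally well-posed for $s>5/8$ whenever $c_1+c_2>3c_3$.*

Up to a multiple of $u$, the defocusing equations (1.2) that are Hamiltonian for the Poisson structure $\partial_x$ are the equations (1.1) with $\gamma\in\mathbb R$.

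**Theorem 1.3.** *For every $\gamma\in\mathbb R$ and $s>5/8$, Equation (1.1) is globally well-posed in $H^s(\mathbb R)$.*

**Remark 1.1.** We do not reach the scaling index, and we do not claim that $5/8$ is optimal. The focusing case is not covered, since the proof needs a self-adjoint Lax operator.

**Notations.** $\|\cdot\|$ is the $L^2$ norm or the operator norm on $L^2$, and $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm. The $\sigma_j$ are the Pauli matrices and $\mathbb I$ is the identity matrix. $P_1$ is the sharp Fourier projection to $|\xi|<2$. For dyadic $N\ge2$, $P_N$ projects to $N\le|\xi|<2N$. We write $a\lesssim b$ for $a\le Cb$.

Theorem 1.1 is proved in Section 2. Section 3 contains the multilinear estimates. Theorems 1.2 and 1.3 are proved in Sections 4 and 5.

## 2. Stability of the integrable flow

Throughout this section $m,\Lambda,N$ are as in Theorem 1.1 and $\|u\|^2\le m$. Functions may be complex valued until Subsection 2.4. The matrix $W$ is formed from $w$ as $U$ is from $u$.

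### 2.1. The resolvent norm

The operator $L_u=-i\sigma_3(\partial_x-U)$ is self-adjoint with domain $H^1$, and $L_{u+w}=L_u+\mathsf W$ with $\mathsf W=i\sigma_3W$. Let $R_u(z)=(L_u-z)^{-1}$. For $\eta>0$ define
$$\|w\|_{u,\eta}^2=2\eta^2\int_{\mathbb R}\|R_u(k+i\eta)\,\mathsf W\,R_u(k+i\eta)\|_{HS}^2\,dk.$$
This is a Hilbert norm on $L^2$, regarded as a real vector space.

**Lemma 2.1.** *(i) If $\kappa\ge4m$, then $\|w\|_{u,\kappa}\sim\|w\|$. If $0<\eta\le\kappa$, then*
$$(\eta/\kappa)^{1/2}\|w\|_{u,\kappa}\le\|w\|_{u,\eta}\le(\kappa/\eta)^{1/2}\|w\|_{u,\kappa}.$$
*(ii) The function $(u,w)\mapsto\|w\|^2_{u,\eta}$ is smooth on $L^2\times L^2$. For $\eta=4m/\Lambda$ and $v\in L^2$,*
$$\Lambda^{-1/2}\|w\|\lesssim\|w\|_{u,\eta}\lesssim\Lambda^{1/2}\|w\|,\tag{2.1}$$
$$\|w\|_{u,\eta}\le\big(1+\Lambda m^{-1/2}\|u-v\|\big)^2\|w\|_{v,\eta}.\tag{2.2}$$

**Proof.** Direct computation gives $\|\mathsf WR_0(k\pm i\kappa)\|_{HS}=\kappa^{-1/2}\|w\|$ and $\|w\|_{0,\kappa}^2=\pi\|w\|^2$. For $\kappa\ge4m$ we thus have $\|\mathsf UR_0\|,\|R_0\mathsf U\|\le1/2$. The first claim follows from
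$$R_u=(1+R_0\mathsf U)^{-1}R_0=R_0(1+\mathsf UR_0)^{-1}.$$

Left and right multiplication by $L_u$ are commuting self-adjoint operators on the Hilbert–Schmidt class. Hence there is a positive measure $\nu$, independent of $z$, with $\|R_u(z)\mathsf WR_u(z)\|_{HS}^2=\iint|\lambda-z|^{-2}|\mu-z|^{-2}d\nu$. Integration in $k$ gives
$$\|w\|_{u,\eta}^2=\iint\frac{4\pi\eta}{(\lambda-\mu)^2+4\eta^2}\,d\nu(\lambda,\mu).$$
This proves (i) and (2.1).

For $f=v-u$ and $\eta=4m/\Lambda$, the spectral theorem gives
$$\|\mathsf FR_u(k\pm i\eta)\|\le\Lambda\|\mathsf FR_u(k\pm4im)\|\le\Lambda m^{-1/2}\|f\|.$$
Since $R_u=(1+R_u\mathsf F)R_v=R_v(1+\mathsf FR_u)$, we get (2.2). The Neumann series in $f$ converges uniformly in $k$ for small $f$, which gives smoothness. $\Box$

### 2.2. A Plancherel formula

Let $u\in\mathscr S(\mathbb R)$. We use the following standard facts [1, 6]. For $\operatorname{Im}z\ge0$, the equation $\psi_x=A(z)\psi$ has Jost solutions $\psi_+\sim e^{izx}(1,0)^T$ at $+\infty$ and $\psi_-\sim e^{-izx}(0,1)^T$ at $-\infty$. They are analytic for $\operatorname{Im}z>0$, and $a(z)=\det(\psi_+,\psi_-)$ satisfies $|a|\ge1$. As $|z|\to\infty$,
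$$e^{-izx}\psi_+=\binom10+O(z^{-1}),\quad e^{izx}\psi_-=\binom01+O(z^{-1}),\quad \log a=\frac{i\|u\|^2}{2z}+O(z^{-2}),\tag{2.3}$$
and the first two remainders may be differentiated in $x$. For $\operatorname{Im}z>0$, $e^{-izx}\psi_+\to(a,0)^T$ at $-\infty$ and $e^{izx}\psi_-\to(0,a)^T$ at $+\infty$.

If $h$ is analytic in $\operatorname{Im}z\ge\eta$ and $h=ih_1/z+O(z^{-2})$, Cauchy's theorem gives
$$\mathrm{p.v.}\int h(k+i\eta)\,dk=\pi h_1.\tag{2.4}$$

For any $\eta>0$ and $z=k+i\eta$, set
$$V(x,k)=\frac{\psi_+\psi_-^*\sigma_3}{|a|},\qquad \langle C\rangle(k)=\int\operatorname{tr}\big(V(x,k)C(x)\big)\,dx,\qquad \Phi w=\langle W\rangle.$$
The matrix $V$ is bounded in $x$, and $\Phi$ is real linear.

**Lemma 2.2.** *For $w,w_1,w_2\in L^1\cap L^2$,*
$$\int|\Phi w|^2dk=\|w\|_{u,\eta}^2,\qquad \operatorname{Im}\int\Phi w_1\,\overline{\Phi w_2}\,dk=\pi\operatorname{Im}\int\bar w_1w_2\,dx.$$
*In particular,*
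$$\pi\Big|\operatorname{Im}\int\bar w_1w_2\,dx\Big|\le\|w_1\|_{u,\eta}\|w_2\|_{u,\eta}.\tag{2.5}$$

**Proof.** By density we take $w,w_1,w_2\in C_c^\infty$. Let $\mathcal T_z(x,y)$ be the transfer matrix of $\psi_x=A(z)\psi$, which is entire in $z$. Put
$$\Pi_z(x,y)=-a^{-1}\psi_+(x)\psi_-(y)^T\sigma_3\sigma_1,\qquad \Pi_{\bar z}=\sigma_1\overline{\Pi_z}\sigma_1.$$
For $\zeta=z,\bar z$, the kernel of $(\partial_x-A(\zeta))^{-1}$ is $\mathcal G_\zeta=\Pi_\zeta-1_{x<y}\mathcal T_\zeta$, and $R_u(\zeta)\mathsf W=-\mathcal G_\zeta W$. Define
$$S_{12}(z,\zeta)=\iint\operatorname{tr}\big(W_1(x)\mathcal G_z(x,y)W_2(y)\mathcal G_\zeta(y,x)\big)\,dx\,dy,$$
$$H_{12}(z)=\iint_{x>y}\operatorname{tr}\big(W_1(x)\Pi_z(x,y)W_2(y)\mathcal T_{z-2i\eta}(y,x)\big)\,dx\,dy.$$
Since $\sigma_1W\sigma_1=\overline W$, on the line $\operatorname{Im}z=\eta$ we have
$$\begin{aligned}\Phi w_1\overline{\Phi w_2}&=\iint\operatorname{tr}\big(W_1(x)\Pi_z(x,y)W_2(y)\Pi_{\bar z}(y,x)\big)\,dx\,dy\\&=S_{12}(z,\bar z)+H_{12}(z)+\overline{H_{21}(z)}.\end{aligned}\tag{2.6}$$

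For $x>y$, the integrand of $S_{12}(z,\bar z)$ is
$$|a|^{-2}(\psi_+^*\sigma_3W_1\psi_+)(x)\,\overline{(\psi_-^*\sigma_3W_2\psi_-)(y)}.$$
It is real because $\sigma_3W_j$ is anti-Hermitian. The same holds for $x<y$, so $S_{12}(z,\bar z)$ is real.

The function $H_{12}$ is analytic in $\operatorname{Im}z\ge\eta$. For large $z$, write $\mathcal T_{z'}$, $z'=z-2i\eta$, in terms of two solutions with the asymptotics (2.3). These are the Jost solutions if $\operatorname{Im}z'\ge0$, and $\sigma_1\overline{\psi_\mp(\cdot,\bar z')}$ otherwise. The integrand of $H_{12}$ then splits into two terms. The first has the exponential factor $e^{i(z-z')(x-y)}$, which is bounded. It is $O(z^{-2})$, because $W_1$ and $W_2$ are both off-diagonal. The second is
$$e^{i(z+z')(x-y)}\big(\bar w_1(x)w_2(y)+O(z^{-1})\big).$$
Integration by parts in $x$ gives
$$H_{12}(z)=\frac{i}{2z}\int\bar w_1w_2\,dx+O(z^{-2}).$$
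With (2.4) and (2.6), this proves the second identity.

Now let $w_1=w_2=w$ and drop the indices. The same computation gives $S(z,z)=-i\|w\|^2/z+O(z^{-2})$. From $R_u(z)-R_u(\bar z)=2i\eta R_u(z)R_u(\bar z)$ we get
$$2\eta^2\|R_u(z)\mathsf WR_u(z)\|_{HS}^2=S(z,\bar z)-\operatorname{Re}S(z,z)=|\Phi w|^2-\operatorname{Re}\big(2H(z)+S(z,z)\big).$$
The last bracket is analytic and $O(z^{-2})$, so its integral in $k$ vanishes. $\Box$

**Lemma 2.3.** $\iint|\operatorname{tr}V|^2\,dx\,dk\le\pi m/\eta$.

**Proof.** Every solution satisfies $(\psi^*\sigma_3\psi)_x=-2\eta|\psi|^2$. Hence $f_+=\psi_{+,2}/\psi_{+,1}$ and $f_-=\psi_{-,1}/\psi_{-,2}$ lie in the unit disc, and
$$\partial_x\log\big(\pm e^{\pm2\eta x}\psi_\pm^*\sigma_3\psi_\pm\big)=\mp\frac{4\eta|f_\pm|^2}{1-|f_\pm|^2}.$$
Integration gives $4\eta\int|f_\pm|^2dx\le\log|a|^2$. By (2.3) and (2.4), $\int\log|a|^2dk=\pi\|u\|^2$. Finally,
$$|\operatorname{tr}V|=\frac{|f_+-\bar f_-|}{|1-f_+f_-|}\le|f_+|+|f_-|$$
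by the triangle inequality for the pseudo-hyperbolic distance. $\Box$

### 2.3. Derivatives and phase rotations

We keep $u\in\mathscr S$. The matrix $V$ solves $V_x=A(z)V-VA(\bar z)$. Thus, for every Schwartz matrix $C$,
$$\big\langle C_x+[C,A(k)]\big\rangle=\eta\big\langle\{\sigma_3,C\}\big\rangle,\tag{2.7}$$
where braces denote the anticommutator. Let $E_\eta=4\eta^2(4\eta^2-\partial_x^2)^{-1}$, which is convolution with $e_\eta(x)=\eta e^{-2\eta|x|}$. Taking $C=\phi\mathbb I$ and $C=\phi\sigma_3$ with $\phi$ real, we find
$$\langle\phi_x\mathbb I\rangle=2\eta\langle\phi\sigma_3\rangle,\qquad \langle\phi_x\sigma_3\rangle-2i\Phi(i\phi u)=2\eta\langle\phi\mathbb I\rangle.$$
Therefore, for real $q$,
$$\Phi(iuE_\eta q)=i\eta\langle q\mathbb I\rangle,\qquad \Phi(iuE_\eta q_x)=2i\eta^2\langle q\sigma_3\rangle.\tag{2.8}$$
Taking $C=\sigma_3W$ and using (2.8), we get
$$2k\,\Phi w=\Phi(\mathcal Rw),\qquad \mathcal Rw=Dw-\eta^{-2}iu\,\partial_xE_\eta\operatorname{Re}(\bar uw).\tag{2.9}$$

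From now on $\eta=4m/\Lambda$, and we abbreviate $\|\cdot\|_{u,\kappa}$ to $\|\cdot\|_\kappa$.

**Lemma 2.4.** *If $u,h\in\mathscr S$ have frequencies $O(N)$, then for each $j\ge0$,*
$$\|D^jh\|_\eta+\|k^j\Phi h\|_{L^2_k}\lesssim_j N^j\|h\|_\eta.$$

**Proof.** By (2.9) and Lemma 2.2, $\mathcal R$ is symmetric for the inner product of $\|\cdot\|_\eta$. Since $|e_\eta'|\le2\eta^2$, we have $\|(\mathcal R-D)w\|\le2m\|w\|$. By (2.1), $\mathcal R-D$ has norm $K\lesssim m\Lambda$ with respect to $\|\cdot\|_\eta$. It follows that
$$\|Dh\|_\eta^2\le\|D^2h\|_\eta\|h\|_\eta+2K\|Dh\|_\eta\|h\|_\eta.$$
So the ratios $\varrho_l=\|D^{l+1}h\|_\eta/\|D^lh\|_\eta$ satisfy $\varrho_{l+1}\ge\varrho_l-2K$. By (2.1) again,
$$(\varrho_0-2nK)_+^n\le\|D^nh\|_\eta/\|h\|_\eta\lesssim\Lambda(CN)^n.$$
Choosing $n=\lceil\log\Lambda\rceil$ gives $\varrho_0\lesssim N+m\Lambda\log\Lambda\lesssim N$. Hence also $\|\mathcal Rh\|_\eta\lesssim N\|h\|_\eta$. Both $Dh$ and $\mathcal Rh$ have frequencies $O(N)$, so we may iterate. $\Box$

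The next estimate would lose a factor $\Lambda$ if it were derived from (2.1).

**Lemma 2.5.** *For $w\in\mathscr S$,* $\ \|iuE_\eta\operatorname{Re}(\bar uw)\|_\eta\lesssim\eta m\log\Lambda\,\|w\|_\eta$.

**Proof.** Put $q=\operatorname{Re}(\bar uw)$. For $\kappa\ge\eta$, let $h_y=iu\,e_\kappa(\cdot-y)$. Apply (2.8), with $\kappa$ in place of $\eta$, to an approximate identity. This gives $\Phi h_y=i\kappa\operatorname{tr}V(y,\cdot)$, where $\Phi$ and $V$ are taken at height $\kappa$. By Lemmas 2.2 and 2.3,
$$\int\|h_y\|_\kappa^2\,dy\le\pi\kappa m.$$
Since $E_\kappa q(y)=-\operatorname{Im}\int\bar h_yw\,dx$, (2.5) gives $\pi|E_\kappa q(y)|\le\|h_y\|_\kappa\|w\|_\kappa$. Consequently,
$$\|iuE_\kappa^2q\|_\kappa=\Big\|\int E_\kappa q(y)\,h_y\,dy\Big\|_\kappa\le\kappa m\|w\|_\kappa.$$
Comparing symbols, $E_\eta=2\eta^2\int_\eta^\infty\kappa^{-3}E_\kappa^2\,d\kappa$. Lemma 2.1(i) now yields
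$$\|iuE_\eta q\|_\eta\lesssim\eta^2m\int_\eta^\infty\min\Big(\frac\kappa\eta,\Lambda\Big)\frac{d\kappa}{\kappa^2}\,\|w\|_\eta=\eta m(1+\log\Lambda)\|w\|_\eta.\qquad\Box$$

### 2.4. Time evolution of the norm

**Proposition 2.1.** *Let $u,w\in L^2$ be real, with frequencies in $[-N,N]$. Then*
$$\Big|\frac{d}{dt}\Big|_{t=0}\|w+t\mathcal X'(u)w\|^2_{u+t\mathcal X(u),\eta}\Big|\lesssim N^{p-2}m\eta\log\Lambda\,\|w\|_{u,\eta}^2.$$

**Proof.** By Lemma 2.1(ii) we may assume $u,w\in\mathscr S$. We may differentiate the formula of Lemma 2.2 under the integral. Indeed, uniformly for small $t$, $\partial_t\Phi w$ is bounded in $k$, and $\Phi w=O(k^{-2})$ by (2.9).

The Lax pair gives $\partial_ta=0$ and $\partial_t\psi_\pm=(B(z)\pm2^{p-1}iz^p)\psi_\pm$. Since $B(\bar z)=-\sigma_3B(z)^*\sigma_3$,
$$V_t=B(z)V-VB(\bar z)+2^pi\operatorname{Re}(z^p)V.$$
Let $\dot B$ be the variation of $B(k)$ in the direction $w$. Linearizing the compatibility condition gives $W_t+[W,B(k)]=\dot B_x+[\dot B,A(k)]$. By (2.7) with $C=\dot B$,
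$$\partial_t\Phi w=2^pi\operatorname{Re}(z^p)\Phi w+\langle Z\rangle,\qquad Z=\eta\{\sigma_3,\dot B\}+\{W,B_o\}+[W,B_e],$$
where $B_o=\frac12(B(z)-B(\bar z))$ and $B_e=\frac12(B(z)+B(\bar z))-B(k)$. The first term does not change $|\Phi w|$. It therefore suffices to prove
$$\|\langle Z\rangle\|_{L^2_k}\lesssim N^{p-2}m\eta\log\Lambda\,\|w\|_\eta.\tag{2.10}$$

The matrix $Z$ is a linear combination of terms $\eta^\ell k^jq\,\sigma$ with $\sigma\in\{\mathbb I,\sigma_1,\sigma_2,\sigma_3\}$. Here $q$ is a monomial that is linear in $w$ and has $n$ factors $u$ and $d$ derivatives, with $\ell+j+n+d=p$. The anticommutators give $\sigma=\mathbb I$ and $\ell\ge1$. The commutator gives $\sigma\ne\mathbb I$ and $\ell\ge2$.

*Case 1: $\sigma=\sigma_1$ or $\sigma_2$.* Then $\langle q\sigma\rangle$ is $\Phi q$ or $\Phi(-iq)$. Since $\|u\|_{L^\infty}\lesssim(Nm)^{1/2}\lesssim N$, we have $\|q\|\lesssim N^{n+d}\|w\|$. By Lemma 2.4 and (2.1), the contribution is at most
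$$C\Lambda\eta^\ell N^{p-\ell}\|w\|_\eta\lesssim N^{p-2}m\eta\|w\|_\eta.$$

*Case 2: $\sigma=\mathbb I$ or $\sigma_3$.* Now $n$ is odd, and $\|q\|_{L^1}\lesssim N^dm^{1/2}(Nm)^{(n-1)/2}\|w\|$. By (2.8), Lemma 2.4 and (2.1),
$$\|k^j\langle q\mathbb I\rangle\|_{L^2_k}+\|k^j\langle q\sigma_3\rangle\|_{L^2_k}\lesssim N^j(\Lambda m)^{1/2}\|q\|_{L^1}.$$
So the contribution is at most
$$CN^{p-2}m\eta\cdot\Lambda\Big(\frac\eta N\Big)^{\ell-1}\Big(\frac mN\Big)^{(n-1)/2}\|w\|_\eta .$$
As $\Lambda\eta\lesssim\Lambda m\lesssim N$, this is acceptable unless $\ell=n=1$.

*Case 3: $\sigma=\mathbb I$ and $\ell=n=1$.* These terms come from the variation of the quadratic part of $\mathsf c_l$ with $l$ even, or from $w$ times the linear part of $\mathsf a_l$ with $l$ odd. In both cases $d$ is even. Hence
$$q=\pm uD^dw+\partial_xq_1,$$
where $D^dw$ is real and $q_1$ is bilinear with $d-1$ derivatives. Since $\langle\partial_xq_1\mathbb I\rangle=2\eta\langle q_1\sigma_3\rangle$, the second part falls under Case 2 with $\ell=2$. For the first part, (2.8) and Lemmas 2.4 and 2.5 give
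$$\|\eta k^j\langle uD^dw\,\mathbb I\rangle\|_{L^2_k}\lesssim N^j\|iuE_\eta(uD^dw)\|_\eta\lesssim N^{j+d}m\eta\log\Lambda\,\|w\|_\eta.$$
Since $j+d=p-2$, this proves (2.10). $\Box$

**Proof of Theorem 1.1.** Differentiate $\|y\|_{v,\eta}^2$ in time. Use Proposition 2.1 for the integrable terms, (2.2) for $f$, and (2.1) for $g$. Gronwall's inequality on $I=[t_0,t_1]$ gives
$$\begin{aligned}\|y(t_1)\|_{v(t_1),\eta}\le{}&\exp\Big(C|I|N^{p-2}m^2\frac{\log\Lambda}\Lambda+\frac{C\Lambda}{\sqrt m}\|f\|_{L^1_IL^2}\Big)\\&\times\Big(\|y(t_0)\|_{v(t_0),\eta}+C\Lambda^{1/2}\|g\|_{L^1_IL^2}\Big).\end{aligned}\tag{2.11}$$
The theorem follows from (2.1). $\Box$

## 3. Estimates in Bourgain spaces

Fix $0<\delta\le1/100$ and put
$$r=\frac{p-2}4-\frac18+\delta,\qquad \varepsilon=\frac\delta{10}.$$
It suffices to prove Theorem 1.2 for such $r$. Let $b\in(\frac12,\frac12+\varepsilon)$ be sufficiently close to $\frac12$. The space $X^{s,b}$ has norm $\|\langle\xi\rangle^s\langle\tau+\xi^p\rangle^b\tilde u\|_{L^2}$. We write $X=X^{0,b}$ and $Y=X^{0,b-1}$, and $X(I),Y(I)$ for the restrictions to an interval with $|I|\le1$.

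We recall from [20] that $X\subset L^\infty_tL^2_x$, that multiplication by $1_I$ is bounded on $Y$ and on its dual $X^{0,1-b}$, and that for $t_0\in I$,
$$\|u\|_{X(I)}\lesssim\|u(t_0)\|+\|(\partial_t+iD^p)u\|_{Y(I)},\qquad \|f\|_{Y(I)}+\|f\|_{L^1_IL^2}\lesssim|I|^{1-b}\|f\|_{L^2_{t,x}}.\tag{3.1}$$
If $f$ has frequencies $\langle\xi\rangle\sim M$, the Strichartz estimates [11] give
$$\|f\|_{L^6_{t,x}}\lesssim M^{-(p-2)/6}\|f\|_X,\qquad \|f\|_{L^4_tL^\infty_x}\lesssim M^{-(p-2)/4}\|f\|_X.\tag{3.2}$$
The bilinear estimate [7] states that the operator with symbol $|\xi_1^{p-1}-\xi_2^{p-1}|^{1/2}$ maps $X\times X$ to $L^2_{t,x}$.

### 3.1. Multilinear estimates

Let $\Gamma_n=\{\xi_1+\dots+\xi_n=0\}$ and $\mathcal I_n(a)=\int_{\Gamma_n}a\prod\hat f_j(\xi_j)$, normalized so that $\mathcal I_n(1)=\int\prod f_j\,dx$. On $\Gamma_4$ put
$$\Delta=\max_j|\xi_j|-\min_j|\xi_j|.$$
Let $\Pi$ denote the product of the norms $\|f_j\|_X$, with any one of them replaced by $\|f_j\|_{X^{0,1-b}}$.

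**Lemma 3.1.**

*(1) If the $f_j$ have frequencies $O(M)$, $M\ge1$, then*
$$\|F_n(f_1,\dots,f_n)\|_{L^2_{t,x}}\lesssim M^{(p+1-n)/2+\varepsilon}\prod\|f_j\|_X.$$

*(2) If $a$ is supported where $\max\langle\xi_j\rangle\sim M$ and $|a|\le\Delta+M^{-p}$, then $|\int\mathcal I_4(a)\,dt|\lesssim M^{2-p+\varepsilon}\Pi$.*

*(3) If $n\ge6$, $|a|\le1$ and $f_j=P_{N_j}f_j$ with $M=N_1\ge\dots\ge N_n$, then*
$$\Big|\int\mathcal I_n(a)\,dt\Big|\lesssim M^{1-p+\varepsilon}(N_3\cdots N_{n-2})^{1/2}\,\Pi.$$

**Proof.** (1) For dyadic pieces with $N_1\ge N_2\ge N_3$ we have $\|f_1f_2f_3\|_{L^2}\lesssim N_1^{-(p-2)/2}\prod\|f_j\|_X$. If $N_3\sim N_1$, this follows from (3.2). Otherwise use the bilinear estimate for $f_1f_3$ and Bernstein's inequality for $f_2$. Estimate the remaining factors in $L^\infty$ by Bernstein's inequality and sum.

For (2) and (3), it is enough to prove the bounds without $M^\varepsilon$ and with all factors in $X$. Indeed, with one factor in $L^2_{t,x}$ there is a trivial bound $M^C$, and interpolation costs only $M^{C'(2b-1)}\le M^\varepsilon$. We may assume $\tilde f_j\ge0$ and $M\gg1$.

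(2) Bernstein's inequality handles the part $M^{-p}$. Let $\mu_1\ge\dots\ge\mu_4$ be the moduli of the frequencies. Then $\mu_2\ge\mu_1/3$, and either $\mu_1+\mu_4=\mu_2+\mu_3$ or $\mu_1=\mu_2+\mu_3+\mu_4$.

In the first case, and in the second case if $\mu_4\le\mu_2/2$, both $\mu_1-\mu_3$ and $\mu_2-\mu_4$ are $\gtrsim\Delta$. Then
$$M^{p-2}\Delta\lesssim(\mu_1^{p-1}-\mu_3^{p-1})^{1/2}(\mu_2^{p-1}-\mu_4^{p-1})^{1/2},$$
and we apply the bilinear estimate twice.

In the remaining case all $\mu_j\sim M$ and $|\sum\xi_j^p|\gtrsim M^p$, so one factor has modulation $\gtrsim M^p$. Put it in $L^2$ and the others in $L^6$. This gives $M\cdot M^{-p/2}M^{-(p-2)/2}=M^{2-p}$.

(3) Here $N_2\sim M$. If $N_{n-1}\ll M$, apply the bilinear estimate to $f_1f_{n-1}$ and $f_2f_n$. Otherwise put $f_1,\dots,f_4$ in $L^4_tL^\infty_x$ and $f_{n-1},f_n$ in $L^\infty_tL^2_x$. In both cases use Bernstein's inequality for the other factors. $\Box$

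By duality, (2) and (3) bound multilinear operators into $Y$, and they also hold on time intervals. In particular, consider a term $\mathcal N$ with largest frequency $\sim M$. Suppose that it is a dyadic piece of $F_n$ with $n\ge5$, or that it is cubic with symbol $O(M^{p-3}\Delta)$. Then
$$\|\mathcal N(f_1,\dots,f_n)\|_{Y(I)}\lesssim M^{-1+\varepsilon}\prod\|f_j\|_{X(I)}.\tag{3.3}$$

We call the permutations of $(\xi,\xi,-\xi,-\xi)$, $\xi\in\mathbb R$, *diagonal*. Every point of $\Gamma_4$ is within $O(\Delta)$ of a diagonal point. Hence (3.3) applies to each cubic symbol that has Lipschitz constant $O(M^{p-3})$ and vanishes on the diagonal.

Lemma 3.1(1) and (3.3) give, for $s\ge p/4$ and $\|u\|_{X^{p/4,b}}\le1$,
$$\|F(u)\|_{X^{s,b-1}}\lesssim_s\|u\|_{X^{p/4,b}}^2\|u\|_{X^{s,b}},$$
together with the multilinear version. Scaling and contraction, as in [7, 15], then give the classical theory. Data in $H^s$ with $s\ge p/4$, or in $H^\infty$, have a unique local solution in the corresponding Bourgain spaces. It depends smoothly on the data and persists as long as its $H^{p/4}$ norm stays bounded.

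### 3.2. Short time intervals

Following [3, 9, 14], we use time intervals whose length depends on the frequency. Let $\tau_N\le1$ satisfy $\tau_M\le\tau_N\le(M/N)^{1/2}\tau_M$ for $M\ge N$. For functions on $[0,T]$ put
$$[u]_N=\sup\big\{\|P_Nu\|_{X(I)}:\ I\subset[0,T],\ |I|\le\tau_N\big\}.$$
For a smooth solution, $[u]_N$ is continuous in $T$ and rapidly decreasing in $N$, and its limit as $T\to0$ is $O(\|P_Nu_0\|)$. This justifies the continuity arguments below.

Call a positive sequence *regular* if $\alpha_{2N}\le\alpha_N\le2^p\alpha_{2N}$. Set
$$\tilde P_N=\sum_{N/2\le K\le2N}P_K,\qquad Q_N=\sum_{N/4\le K\le4N}P_K.$$

**Lemma 3.2.** *Let $[u]_K\le\alpha_K$ and $[w]_K\le\beta_K$ for all $K$, where $\alpha,\beta$ are regular and*
$$\alpha_K\le\rho\le1,\qquad K^{(p-2)/2+\varepsilon}\tau_K^{1-b}\alpha_K^2\le\rho^2.\tag{3.4}$$
*Put $\beta_N^*=\rho^2\beta_N+\rho\beta_1\alpha_N$. Then for $|I|\le\tau_N$,*
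$$\begin{aligned}\big\|\tilde P_N\big(F(u)-F_3(Q_Nu)\big)\big\|_{Y(I)}&\lesssim N^{-1+2\varepsilon}\rho^2\alpha_N,\\ \big\|\tilde P_N\big(F'(u)w-F_3'(Q_Nu)Q_Nw\big)\big\|_{Y(I)}&\lesssim N^{-1+2\varepsilon}\beta^*_N,\end{aligned}\tag{3.5}$$
*and*
$$\|P_NF(u)\|_{Y(I)}\lesssim\rho^2\alpha_N,\qquad \|P_NF'(u)w\|_{Y(I)}\lesssim\beta_N^*.\tag{3.6}$$

**Proof.** Decompose the inputs in (3.5) dyadically, and let $M\gtrsim N$ be the largest frequency. Every cubic term that remains has $\Delta\gtrsim M$, so (3.3) applies to all terms. Split $I$ into $O((M/N)^{1/2})$ intervals of length at most $\tau_M$. On each of them the product of the norms is $O(\rho^2\alpha_N)$, respectively $O(\beta_N^*)$. Now (3.5) follows from
$$\sum_{M\gtrsim N}(M/N)^{1/2}M^{-1+\varepsilon}(\log 2M)^p\lesssim N^{-1+2\varepsilon}.$$
For (3.6), estimate the terms with $Q_N$ by Lemma 3.1(1), (3.1) and (3.4). $\Box$

## 4. Local well-posedness in $H^s$, $s>\frac{p-2}4-\frac18$

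In this section $T\le1$ and $\tau_N=N^{-1/2+2\delta}$. Since $\frac{p-2}2-2r=\frac14-2\delta$, condition (3.4) holds whenever $\alpha_K\le\rho K^{-r}$.

We use the frequency envelope (cf. [20])
$$\omega_N=\sup_K\min\big(1,(K/N)^p\big)\|P_Ku_0\|.$$
It is regular, and $\sum N^{2s}\omega_N^2\lesssim\|u_0\|_{H^s}^2$ for $0<s<p$.

### 4.1. A priori bounds

**Proposition 4.1.** *If $u_0\in H^\infty$ and $\|u_0\|_{H^r}\le\epsilon_0$ with $\epsilon_0$ small, then the solution exists on $[0,1]$ and $[u]_N\lesssim\omega_N$.*

**Proof.** Assume that $[u]_N\le\alpha_N:=2C_0\omega_N$ on $[0,T]$. Then Lemma 3.2 applies with $\rho\sim C_0\epsilon_0$. Let $0\le\chi_N\le1$ be even, equal to 1 on the support of $P_N$ and supported in that of $\tilde P_N$, with $|\chi_N'|\lesssim N^{-1}$. Then
$$\frac d{dt}\big(\chi_N(D)u,u\big)=2\big(\chi_N(D)u,F(u)\big).$$
Consider the contribution of $F_3(Q_Nu)$. It is a quartic form in $Q_Nu$. Its symmetrized symbol has Lipschitz constant $O(N^{p-3})$, and it vanishes on the diagonal because $c$ is odd and $\chi_N$ is even.

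By (3.3) and (3.5), the increment over an interval of length $\tau_N$ is therefore $O(N^{-1+2\varepsilon}\rho^2\alpha_N^2)$. There are $O(N^{1/2})$ such intervals, so $\|P_Nu(t)\|\lesssim\omega_N+\rho\alpha_N$. By (3.1) and (3.6),
$$[u]_N\le C\omega_N+C\rho\alpha_N\le C_0\omega_N,$$
if $C_0$ is large and $\epsilon_0$ is small. This closes the continuity argument. The $H^{p/4}$ norm stays bounded, so the solution exists on $[0,1]$. $\Box$

### 4.2. The linearized equation

**Proposition 4.2.** *Let $u$ be as in Proposition 4.1, with $\epsilon_0$ sufficiently small. Let $w$ solve $\partial_tw+iD^pw=F'(u)w$ with $w(0)\in H^\infty$. Then on $[0,1]$,*
$$\mathcal D:=\sup_NN^\delta[w]_N\lesssim\|w(0)\|_{H^{1/2}}.$$

**Proof.** The classical theory shows that $\mathcal D<\infty$. We apply Lemma 3.2 with $\alpha_N=\rho N^{-r}$, $\rho\sim\epsilon_0$ and $\beta_N=\mathcal DN^{-\delta}$, so that $\beta_N^*\le2\rho^2\beta_N$. By (3.1) and (3.6), it suffices to show
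$$\sup_{t\le1}\|P_Nw(t)\|\lesssim N^{-\delta}\|w(0)\|_{H^{1/2}}+\rho^2\beta_N.\tag{4.1}$$
For $N=1$ this follows from (3.1) and (3.6). Fix $N\ge2$ and set
$$m=N^{-2r},\qquad \Lambda=2N^{1/2-\delta},\qquad \eta=4m/\Lambda,\qquad \theta=N^{-1+2\varepsilon}.$$
Divide $[0,1]$ into $J\sim\tau_N^{-1}$ intervals $I_j=[t_j,t_{j+1}]$ of length at most $\tau_N$. Then
$$N^{p-2}m^2\frac{\log\Lambda}\Lambda\lesssim N^{-3\delta}\log N\lesssim1,\qquad J\Lambda\theta\lesssim N^{-3\delta+2\varepsilon}\le1.\tag{4.2}$$

*Step 1: choice of a band.* Let $u^j=Q_Nu^j$ be an extension of $Q_Nu|_{I_j}$ with $\|u^j\|_X\lesssim\alpha_N$. Then $\sum_j\|u^j\|_X^2\lesssim J\alpha_N^2\lesssim\rho^2$. For $\xi_-\in[N/2,N]$ and $\xi_+\in[2N,4N]$, define $\varpi>0$ by
$$\varpi(\xi)^2=\sum_\pm\big(\big||\xi|-\xi_\pm\big|+N^{-p}\big)^{-1}.$$
The average of $\varpi(\xi)^2$ over $\xi_\pm$ is $O(N^{-1}\log N)$, uniformly in $\xi$. By Fubini's theorem we can fix $\xi_\pm$ so that
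$$\sum_j\|\varpi(D)u^j\|_X^2\lesssim\rho^2N^{-1}\log N.\tag{4.3}$$
Let $\mathcal B=\{\xi_-\le|\xi|\le\xi_+\}$, $v=1_{\mathcal B}(D)u$ and $y=1_{\mathcal B}(D)w$.

*Step 2: comparison with the integrable equation.* Define $f,g$ by
$$(\partial_t+iD^p)v=G_3(v)+f,\qquad(\partial_t+iD^p)y=G_3'(v)y+g.$$
We claim that
$$\|f\|_{Y(I_j)}\lesssim\rho^2\theta\alpha_N,\qquad\|g\|_{Y(I_j)}\lesssim\rho^2\theta\beta_N.\tag{4.4}$$
By (3.5), we need only consider the trilinear operator, acting on $Q_Nu$ and $Q_Nw$, with symbol
$$1_{\mathcal B}(\xi_4)\,c-1_{\mathcal B}(\xi_1)1_{\mathcal B}(\xi_2)1_{\mathcal B}(\xi_3)\,c^G,\qquad \xi_4=-\xi_1-\xi_2-\xi_3.$$
If no $\xi_l$ lies in $\mathcal B$, the symbol is zero. If all four do, it equals $c-c^G$. This polynomial vanishes on the diagonal by (1.6), so (3.3) applies.

In the remaining case, one of $\xi_\pm$ lies between $\min|\xi_l|$ and $\max|\xi_l|$. Then $\varpi(\xi_l)^2\ge(\Delta+N^{-p})^{-1}$ for every $l$, and the symbol is bounded by
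$$CN^{p-2}(\Delta+N^{-p})\,\varpi(\xi_1)\varpi(\xi_2).$$
By symmetry we may assume that the first two inputs are $u^j$. Lemma 3.1(2) and (4.3) now give (4.4).

*Step 3: one time interval.* On $I_j$ put
$$\tilde v=v-\int_{t_j}^te^{-i(t-t')D^p}f(t')\,dt',\qquad \tilde y=y-\int_{t_j}^te^{-i(t-t')D^p}g(t')\,dt'.$$
These functions are real, have frequencies in $[-12N,12N]$, and agree with $v,y$ at $t_j$. They satisfy
$$\partial_t\tilde v=\mathcal X(\tilde v)+\tilde f,\qquad \partial_t\tilde y=\mathcal X'(\tilde v)\tilde y+\tilde g,$$
where $\tilde f=G_3(v)-G(\tilde v)$ and $\tilde g=G_3'(v)y-G'(\tilde v)\tilde y$.

The differences $v-\tilde v$ and $y-\tilde y$ are bounded by (3.1) and (4.4). Each cubic term of $\tilde f$ and $\tilde g$ contains one of these differences as a factor. Each term of higher degree gains $N^{-1}$ in Lemma 3.1(1). So that lemma, applied to $G$, together with (3.1) and (3.4), gives
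$$\begin{aligned}\|v-\tilde v\|_{X(I_j)}+\|\tilde f\|_{L^1_{I_j}L^2}&\lesssim\rho^3\theta m^{1/2},\\ \|y-\tilde y\|_{X(I_j)}+\|\tilde g\|_{L^1_{I_j}L^2}&\lesssim\rho^2\theta\beta_N.\end{aligned}$$

For small $\rho$ we have $\|v(t)\|^2,\|\tilde v(t)\|^2\le m$. Also $m\Lambda\log\Lambda\le12N$. Apply (2.11) to $(\tilde v,\tilde y)$, and then return to $(v,y)$ by (2.2) and (2.1). In view of (4.2), the quantity $\mathcal Y(t)=\|y(t)\|_{v(t),\eta}$ satisfies
$$\mathcal Y(t)\le e^{C|I_j|+C\Lambda\theta}\big(\mathcal Y(t_j)+C\Lambda^{1/2}\rho^2\theta\beta_N\big),\qquad t\in I_j.$$

*Step 4: iteration.* By (4.2), the product of the $J$ exponential factors is bounded. Hence $\mathcal Y(t)\lesssim\mathcal Y(0)+J\Lambda^{1/2}\rho^2\theta\beta_N$ on $[0,1]$. By (2.1),
$$\|P_Nw(t)\|\le\|y(t)\|\lesssim\Lambda\|y(0)\|+J\Lambda\theta\,\rho^2\beta_N.$$
Since $\Lambda\|y(0)\|\lesssim N^{-\delta}\|w(0)\|_{H^{1/2}}$, this is (4.1). $\Box$

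### 4.3. Proof of Theorem 1.2

By the scaling $u\mapsto\lambda u(\lambda x,\lambda^pt)$ and the symmetry $(x,t)\mapsto(-x,-t)$, it is enough to treat $\|u_0\|_{H^r}<\epsilon_0$ on $[0,1]$. Join two smooth data in this ball by a segment, and apply Proposition 4.2 to the derivative of the solution along it. We get
$$\sup_NN^\delta[u-v]_N\lesssim\|u_0-v_0\|_{H^{1/2}},\tag{4.5}$$
which implies (1.7).

Let $r\le s<p$, and let smooth data $u_0^n$ converge to $u_0$ in $H^s$. By (1.7), the solutions $u^n$ are Cauchy in $C([0,1];L^2)$. The sequences $(N^s\omega_N^n)_N$ converge in $\ell^2$. Hence, by Proposition 4.1, the high frequency tails of $u^n(t)$ are small in $H^s$, uniformly in $n$ and $t$.

It follows that $u^n$ converges in $C([0,1];H^s)$. The limit $u$ does not depend on the approximating sequence, and so it depends continuously on $u_0$. By (4.5) and the proof of Lemma 3.2, the dyadic expansion of $F(u)$ converges in distributions and $u$ solves (1.3).

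For $s\ge p$, combine the resulting $H^{p/4}$ bound with the classical theory. $\Box$

## 5. Global well-posedness in $H^s$, $s>5/8$

We now consider (1.1) with $\gamma\in\mathbb R$, so that $p=5$ and $r=5/8+\delta<2/3$. Smooth solutions conserve $\|u\|$ and
$$\mathcal H(u)=\int u_{xx}^2+10u^2u_x^2+\frac\gamma{15}u^6\,dx.$$

**Proposition 5.1.** *There is $\epsilon_1>0$ with the following property. Let $T_0\ge1$, and let $R\ge T_0^5$ be dyadic. If $u$ is a smooth solution on $[0,T]\subset[0,T_0]$ with $\|u_0\|_{H^r}\le\epsilon_1$, then $\|P_Nu(t)\|\le N^{-r}$ for all $N\ge R$ and $t\in[0,T]$.*

**Proof of Theorem 1.3.** Choose $5/8<r'<r\le s$. By scaling, mass conservation and Proposition 5.1, the $H^{r'}$ norm of a smooth solution is bounded on $[0,T_0]$ in terms of $T_0$ and $\|u_0\|_{H^r}$. Theorem 1.2, with a lifespan that depends only on the $H^{r'}$ norm, can therefore be iterated up to the time $T_0$. $\Box$

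**Proof of Proposition 5.1.** We use the $I$-method with a correction term, as in [5]. In the forms $\mathcal I_n$, all inputs are now $u$.

*Step 1: the modified energy.* Let $a$ be smooth, even and nondecreasing in $|\xi|$, equal to $\xi^4$ for $|\xi|\le1$ and constant for $|\xi|\ge2$. Put $a_N(\xi)=N^4a(\xi/N)$ and
$$h_N=\frac{\sum_{j=1}^4\xi_ja_N(\xi_j)}{\sum_{j=1}^4\xi_j^3},\qquad \mathcal E_N=\mathcal I_2(a_N)+\mathcal I_4(h_N)+\frac\gamma{15}\int(1_{|D|\le N}u)^6dx.$$
By (1.5), $|h_N|\lesssim N^2$.

On $\Gamma_4$ write $\Sigma=\sum\xi_j^2$. Then $c=-\frac53\xi_4\Sigma$ and $\sum\xi_j^5=\frac56\Sigma\sum\xi_j^3$. So the quartic part of $d\mathcal E_N/dt$ has symbol
$$i\Big(\frac56\Sigma\sum\xi_ja_N(\xi_j)-h_N\sum\xi_j^5\Big)=0.$$
Therefore $d\mathcal E_N/dt=\sum_{n=6,8,10}\mathcal I_n(\mathfrak m_n)$ with symmetric symbols $\mathfrak m_n$.

Let $M=\max|\xi_j|$. For $M\le N$ the symbols of $\mathcal E_N$ are those of $\mathcal H$, since $10\int u^2u_x^2=\mathcal I_4(\frac56\Sigma)$. As $\mathcal H$ is conserved, $\mathfrak m_n=0$ for $M\le N/5$. For $M\ge N/5$, substituting the equation in each factor gives
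$$|\mathfrak m_6|\lesssim N^4M+N^2M^3+N^5,\qquad|\mathfrak m_8|\lesssim N^2M+NM^2,\qquad|\mathfrak m_{10}|\lesssim N.$$
In all cases $|\mathfrak m_n|\lesssim N^{8-n}M^3$.

*Step 2: the bootstrap assumption.* Let $\epsilon_1\ll\rho\ll1$. Initially $\mathcal I_2(a_N)\lesssim\epsilon_1^2N^{4-2r}$. Assume that on some interval $[0,T']$,
$$\mathcal I_2(a_N)\le\rho^2N^{4-2r}\qquad\text{for all dyadic }N\ge R.\tag{5.1}$$
Put $K_*=R^{1-r/2}\le R^{11/16}$. By (5.1) and mass conservation, $\|P_Ku(t)\|\le\rho d_K$, where
$$d_K=\min\big(1,(K_*/K)^2\big)\quad(K\le R),\qquad d_K=K^{-r}\quad(K\ge R).$$
This sequence is regular, and $\sum K^{1/2}d_K\lesssim K_*^{1/2}$.

Take $\tau_K=\min(K_*^{-3-\delta},K^{-1/2+2\delta})$. Then $K^{3/2+\varepsilon}\tau_K^{1-b}d_K^2\le1$, as (3.4) requires. By (3.1), (3.6) and a continuity argument, $[u]_K\lesssim\rho d_K$.

*Step 3: closing the bootstrap.* Let $N\ge R$. We have $\|\hat u\|_{L^1}\lesssim\rho K_*^{1/2}$, and $K_*\le N^{2-2r}$ because $r<2/3$. Hence
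$$|\mathcal E_N-\mathcal I_2(a_N)|\lesssim\rho^4N^2K_*+\rho^6K_*^2\lesssim\rho^4N^{4-2r}.$$

Decompose $\mathcal I_n(\mathfrak m_n)$ dyadically. The two largest frequencies are $\sim M\gtrsim N$. Cover $[0,T']$ by $O(T_0/\tau_M)$ intervals of length at most $\tau_M$, and apply Lemma 3.1(3) on each. Using $N^{8-n}K_*^{(n-4)/2}\le N^2K_*$, we obtain
$$\begin{aligned}|\mathcal E_N(t)-\mathcal E_N(0)|&\lesssim\rho^6T_0\sum_{M\gtrsim N}\big(K_*^{3+\delta}+M^{1/2}\big)N^2K_*M^{-1-2r+2\varepsilon}\\&\lesssim\rho^6T_0N^{4-2r}\big(K_*^{4+\delta}N^{-3+2\varepsilon}+K_*N^{-5/2+2\varepsilon}\big)\\&\lesssim\rho^6T_0R^{-1/5}N^{4-2r}.\end{aligned}$$
Since $R\ge T_0^5$, it follows that
$$\mathcal I_2(a_N)\le C(\epsilon_1^2+\rho^4)N^{4-2r}\le\tfrac12\rho^2N^{4-2r}.$$
Thus (5.1) holds on all of $[0,T]$, which proves the proposition. $\Box$
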